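\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\SDP}{\operatorname{SDP}}

\begin{document}

\title{A Reflection Proof of the Approximation Ratio for the Little Grothendieck Problem over the Orthogonal and Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The little Grothendieck problem over the orthogonal (or unitary) group asks for the maximum of a positive semidefinite quadratic form in $n$ orthogonal (or unitary) $d\times d$ matrices. Bandeira, Kennedy, and Singer showed that their Orthogonal-Cut algorithm approximates it with ratio $\alpha(d)^2$, where $\alpha(d)$ is the mean singular value of a normalized Gaussian matrix.

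We give a simpler proof of this theorem. The two lemmas behind the original analysis, which use a QR decomposition, Gaussian independence, and the law of the eigenvectors of a Wishart matrix, are replaced by a single reflection of the random matrix. The argument is the same in every dimension and over both fields.

Because it makes no use of independence, the proof applies to other rotation invariant roundings, and it gives the exact worst-case ratio between any two rank constrained versions of the problem. We also give a short proof of the matching integrality gap, without concentration inequalities or operator concavity.
\end{abstract}

\section{Introduction}

Given a positive semidefinite matrix $C\in\RR^{n\times n}$, the little Grothendieck problem is to compute
\[
\max_{x\in\{\pm1\}^n}\ \sum_{i=1}^n\sum_{j=1}^n C_{ij}x_ix_j .
\]
Nesterov~\cite{Nes} proved that the semidefinite relaxation and hyperplane rounding of Goemans and Williamson~\cite{GW} approximate it with ratio $2/\pi$. The underlying inequality goes back to Grothendieck~\cite{Gro} and Rietz~\cite{Rie}. For complex variables of modulus one the ratio is $\pi/4$~\cite{SZY}.

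This paper concerns the matrix version introduced by Bandeira, Kennedy, and Singer~\cite{BKS}. We treat the two fields together: $\KK$ is $\RR$ or $\CC$, $B^*$ is the conjugate transpose of $B$, and ``unitary'' means orthogonal when $\KK=\RR$. For $r\ge d$ let $\OOO_{(d,r)}=\{O\in\KK^{d\times r}:OO^*=I_d\}$. Given a positive semidefinite $C\in\KK^{dn\times dn}$ with $d\times d$ blocks $C_{ij}$, put
\begin{equation}\label{eq:problem}
\OPT_r(C)=\max_{O_1,\dots,O_n\in\OOO_{(d,r)}}\ \sum_{i=1}^n\sum_{j=1}^n\tr\left(C_{ij}^*O_iO_j^*\right).
\end{equation}
We write $O$ for the $dn\times r$ matrix obtained by stacking $O_1,\dots,O_n$, and likewise for $X$ and $V$ below. The objective is then $\tr(COO^*)$.

The case $r=d$ is the little Grothendieck problem over the orthogonal or unitary group. At the other extreme is the \emph{Orthogonal-Cut} relaxation
\begin{equation}\label{eq:sdp}
\SDP(C)=\OPT_{dn}(C)=\max\left\{\tr(CZ):\ Z\succeq0,\ Z_{ii}=I_d \text{ for all } i\right\}.
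\end{equation}
It is a semidefinite program, and taking $Z=OO^*$ shows that $\OPT_r(C)\le\SDP(C)$ for every $r$. Algorithm~\ref{alg:main} below rounds a solution of~\eqref{eq:sdp} to $n$ elements of the group. Our main purpose is to give a simpler proof of its guarantee.

\begin{theorem}[{\cite[Theorem 1]{BKS}}]\label{thm:main}
Let $\KK\in\{\RR,\CC\}$, let $C\in\KK^{dn\times dn}$ be positive semidefinite, and let $V_1,\dots,V_n$ be produced by Algorithm~\ref{alg:main}. Then
\[
\EE\left[\sum_{i=1}^n\sum_{j=1}^n\tr\left(C_{ij}^*V_iV_j^*\right)\right]\ \ge\ \alpha_\KK(d)^2\,\SDP(C)\ \ge\ \alpha_\KK(d)^2\,\OPT_d(C),
\]
with $\alpha_\KK(d)$ as in the following definition.
\end{theorem}

\begin{definition}\label{def:alpha}
Write $\|B\|_1=\tr (BB^*)^{1/2}$ for the sum of the singular values of $B$. For $r\ge d$ and $G\in\KK^{d\times r}$ with i.i.d.\ $\NNN(0,\frac1r)$ entries (circularly symmetric if $\KK=\CC$), set
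\[
\alpha_\KK(d,r)=\frac1d\,\EE\|G\|_1,\qquad \alpha_\KK(d)=\alpha_\KK(d,d).
\]
\end{definition}

These constants are now well understood. As conjectured in~\cite{BKS} and proved by Hutn\'ik~\cite{Hut1,Hut2}, $\alpha_\RR(d)^2$ increases from $2/\pi$ and $\alpha_\CC(d)^2$ decreases from $\pi/4$, with common limit $(8/(3\pi))^2$. We will not need these facts.

\medskip
\noindent\textbf{Organization of the paper:} Section~\ref{sec:algorithm} recalls the algorithm, and Section~\ref{sec:relation} compares our argument with earlier ones. The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:analysis}. The later sections are complements: Section~\ref{sec:stiefel} applies the same proof to rank constraints, Section~\ref{sec:gap} shows that the ratios are sharp, and Section~\ref{sec:open} lists two questions.

\subsection{Algorithm}\label{sec:algorithm}

For $B\in\KK^{d\times r}$ of rank $d$, the polar component $\PPP(B)=(BB^*)^{-1/2}B$ is the unique point of $\OOO_{(d,r)}$ nearest to $B$ in Frobenius norm.\footnote{If $B=\sum_{k=1}^d\sigma_ku_kz_k^*$ is a singular value decomposition and $O\in\OOO_{(d,r)}$, then $\|O-B\|_F^2=d+\|B\|_F^2-2\sum_k\sigma_k\operatorname{Re}(u_k^*Oz_k)$. This is smallest exactly when $O^*u_k=z_k$ for all $k$, that is, when $O=\sum_ku_kz_k^*=\PPP(B)$.} The formula gives at once
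\begin{equation}\label{eq:polar}
\PPP(B)B^*=(BB^*)^{1/2}\qquad\text{and}\qquad \PPP(TB)=T\,\PPP(B)\ \text{ for unitary } T .
\end{equation}
In particular, negating a row of $B$ negates the same row of $\PPP(B)$.

\begin{algorithm}[Orthogonal-Cut~\cite{BKS}]\label{alg:main}
Find $X_1,\dots,X_n\in\OOO_{(d,dn)}$ attaining $\SDP(C)$. Draw $R\in\KK^{dn\times d}$ with i.i.d.\ $\NNN(0,\frac1d)$ entries, and return $V_i=\PPP(X_iR)$ for $i=1,\dots,n$.
\end{algorithm}

\subsection{Relation to earlier proofs}\label{sec:relation}

For $d=1$ there are two standard approaches. One expands the correlation of two rounded variables in a power series. This is done in~\cite{Nes}, and under rank constraints by Bri\"et, de Oliveira Filho, and Vallentin~\cite{BOV}. The other is the method of Rietz~\cite{Rie} (see also Alon and Naor~\cite{AN}), which computes the correlation of a rounded variable with an unrounded one and then expands a square.

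The only earlier proof of Theorem~\ref{thm:main} for general $d$ that we know is the one in~\cite{BKS}, which follows Rietz. Nearly all of its work lies in evaluating $\EE[\PPP(X_iR)(X_jR)^*]$, and this takes two lemmas. Lemma~5 there puts the pair $X_i,X_j$ in a normal form by a QR decomposition, and discards one term using the independence of Gaussian blocks. Lemma~6 evaluates the remaining term, using the fact that the eigenvectors of a Wishart matrix are Haar distributed and independent of its eigenvalues. Each lemma can be tidied (a projection can stand in for QR, and Schur's lemma for the Wishart facts), but one is still left with a splitting of $R$ and a separate argument for each piece.

We keep Rietz's square, which takes one line, and claim no novelty for it. Our identity~\eqref{eq:key} is also equivalent to Lemma~5 of~\cite{BKS}. The simplification is in how it is proved. We look at one row rather than a pair of blocks, and we never split $R$. The reflection along a row of $X_i$ fixes both the other rows of $X_i$ and everything orthogonal to $X_i$, so a single sign change removes all the unwanted terms of both lemmas. Reflection symmetry is of course an old device (see~\cite{QH} for a use with random projections). The observation here is that the scalar reflection argument works unchanged for matrices.

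\section{Analysis of the algorithm}\label{sec:analysis}

We prove a matrix inequality that holds at every feasible point of the relaxation.

\begin{theorem}\label{thm:matrix}
Let $X_1,\dots,X_n\in\OOO_{(d,m)}$, let $R\in\KK^{m\times d}$ have i.i.d.\ $\NNN(0,\frac1d)$ entries, and let $V_i=\PPP(X_iR)$. Then, with $\alpha=\alpha_\KK(d)$,
\[
\EE[VV^*]\ \succeq\ \alpha^2XX^* .
\]
\end{theorem}

Taking the trace against $C\succeq0$ gives $\EE\tr(CVV^*)\ge\alpha^2\tr(CXX^*)$, which for an optimal $X$ is Theorem~\ref{thm:main}.

All we use about $R$ is that $\EE[RR^*]=I_m$ and that $TR$ has the law of $R$ for every unitary $T$. Since $X_i$ forms the first $d$ rows of some unitary matrix, $X_iR$ has the law of the first $d$ rows of $R$. It therefore has rank $d$ almost surely, and its law is unchanged by permuting rows.

The idea is easiest to see for $d=1$ and $\KK=\RR$, when $X_i$ is a unit vector $x$. Reflecting $R$ in the hyperplane $x^\perp$ negates $\sign(xR)$ and preserves the part of $R$ orthogonal to $x$. So that part contributes nothing to $\EE[\sign(xR)R^*]$, which must be a multiple of $x$. For larger $d$ the other rows of $X_i$ lie in the mirror, and they do not interfere.

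\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Fix $i$ and $k$. Put $G=X_iR$, let $x$ and $v$ be the $k$-th rows of $X_i$ and of $V_i=\PPP(G)$, and let $w=\EE[vR^*]$.

The reflection $S=I_m-2x^*x$ negates $x$ and fixes the other rows of $X_i$. Hence replacing $R$ by $SR$, which has the same law, negates the $k$-th row of $G$ and no other, and so negates $v$. Thus $w=-wS$, which says that
\[
w=(wx^*)\,x .
\]
By~\eqref{eq:polar}, the number $wx^*=\EE[v(xR)^*]$ is the mean of the $k$-th diagonal entry of $(GG^*)^{1/2}$. Permuting the rows of $G$ permutes these entries, so each has mean $\frac1d\EE\|G\|_1=\alpha$. Thus $w=\alpha x$ for every row, that is,
\begin{equation}\label{eq:key}
\EE[VR^*]=\alpha X .
\end{equation}
Expanding a square with~\eqref{eq:key} and $\EE[RR^*]=I_m$, we get
\[
0\ \preceq\ \EE\left[(V-\alpha XR)(V-\alpha XR)^*\right]=\EE[VV^*]-2\alpha^2XX^*+\alpha^2XX^* . \qedhere
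\]
\end{proof}

\section{The problem over the Stiefel manifold}\label{sec:stiefel}

The proof did not require $X_iR$ to be square or the entries of $R$ to be independent. It therefore also covers problem~\eqref{eq:problem} with $r>d$, and other roundings.

\begin{theorem}\label{thm:general}
Let $r,m\ge d$. Let $R\in\KK^{m\times r}$ be a random matrix such that $\EE[RR^*]=I_m$ and $TR$ has the law of $R$ for every unitary $T$. Suppose that the matrix $G$ formed by its first $d$ rows has rank $d$ almost surely, and put $\alpha=\frac1d\EE\|G\|_1$. Then for any $X_1,\dots,X_n\in\OOO_{(d,m)}$, the matrices $V_i=\PPP(X_iR)\in\OOO_{(d,r)}$ satisfy $\EE[VV^*]\succeq\alpha^2XX^*$. In particular,
\[
\OPT_r(C)\ge\alpha^2\OPT_m(C)\qquad\text{for all } C\succeq0 .
\]
\end{theorem}

\begin{proof}
As before, each $X_iR$ has the law of $G$, and this law is unchanged by permuting rows. The proof of Theorem~\ref{thm:matrix} now applies word for word.
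\end{proof}

With i.i.d.\ $\NNN(0,\frac1r)$ entries we recover the ratio $\alpha_\KK(d,r)^2$ of~\cite[Section 5]{BKS}.

For $d\le r\le m$ we may instead take $R$ to be $\sqrt{m/r}$ times the first $r$ columns of a Haar distributed $m\times m$ unitary matrix $U$. Each column $u$ of $U$ has $\EE[uu^*]=I_m/m$, so $\EE[RR^*]=I_m$. The rank condition holds because these columns can be generated from an $m\times r$ Gaussian matrix by Gram--Schmidt, which is right multiplication by an invertible matrix. The resulting ratio is the square of the following constant.

\begin{definition}\label{def:beta}
For $d\le r\le m$, let $U_{d\times r}$ be the upper left $d\times r$ corner of $U$, and set
\[
\beta_\KK(d,r,m)=\sqrt{\frac mr}\cdot\frac1d\,\EE\|U_{d\times r}\|_1 .
\]
\end{definition}

\section{Integrality gaps}\label{sec:gap}

Both choices of $R$ give the best possible constant.

\begin{theorem}\label{thm:gap}
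Let $d\le r\le m$. With infima over all $n$ and all nonzero positive semidefinite $C\in\KK^{dn\times dn}$,
\[
\inf\frac{\OPT_r(C)}{\SDP(C)}=\alpha_\KK(d,r)^2
\qquad\text{and}\qquad
\inf\frac{\OPT_r(C)}{\OPT_m(C)}=\beta_\KK(d,r,m)^2 .
\]
\end{theorem}

The denominators are positive, since giving the blocks of any feasible point independent random signs yields expected value $\tr C$.

The first equality is due to~\cite[Section 6]{BKS}. It is proved there for $\KK=\RR$ and $r=d$ by sampling a random instance, with the help of concentration bounds, a union bound over a net, and the L\"owner--Heinz theorem. As for the second, when $d=1$ and $\KK=\RR$ the upper bound is due to Bri\"et, Buhrman, and Toner~\cite{BBT}, and the lower bound for $r=1$ is in~\cite{BOV}. We have not seen it stated for $d>1$.

Like those of~\cite{BKS,BBT}, our instance is a version of Grothendieck's example. Following~\cite{BBT}, we make it finite by integrating over small cells, which removes the need for concentration. The Cauchy--Schwarz inequality takes the place of L\"owner--Heinz.

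\begin{lemma}\label{lem:gap}
Let $d\le r\le m$. Let $A\in\KK^{d\times m}$ be an integrable random matrix, almost surely of rank $d$, such that $AT$ has the law of $A$ for every unitary $T$. Put $s_\ell=\EE\|A^{(\ell)}\|_1$, where $A^{(\ell)}$ consists of the first $\ell$ columns of $A$. For every $\varepsilon>0$ there are $n$ and $C\succeq0$ with
\[
\OPT_m(C)\ge\frac{s_m^2}{m}-\varepsilon
\qquad\text{and}\qquad
\OPT_r(C)\le\frac{s_r^2}{r}.
\]
\end{lemma}

\begin{proof}
Partition the compact set $\OOO_{(d,m)}$ into $n$ nonempty Borel cells of Frobenius diameter at most $\delta$, and pick $X_i$ in the $i$-th cell. Let $J$ be the index of the cell containing $\PPP(A)$. Set $A_i=\EE[A\mathbf 1_{J=i}]$ and $C_{ij}=A_iA_j^*$. Then $C\succeq0$, and for any $O_1,\dots,O_n$,
\[
\tr(COO^*)=\Big\|\sum_{i=1}^n O_i^*A_i\Big\|_F^2=\big\|\EE[O_J^*A]\big\|_F^2 .
\]

For the first bound take $O_i=X_i$. Since $\tr(\PPP(A)^*A)=\|A\|_1$ and $\|X_J-\PPP(A)\|_F\le\delta$,
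\[
\sqrt m\,\big\|\EE[X_J^*A]\big\|_F\ \ge\ \big|\EE\tr(X_J^*A)\big|\ \ge\ s_m-\delta\,\EE\|A\|_F ,
\]
and it suffices to take $\delta$ small.

For the second bound let $O_1,\dots,O_n\in\OOO_{(d,r)}$. The matrix $\EE[O_J^*A]$ has $r$ rows, so it equals $HY$ for some deterministic $H\in\KK^{r\times r}$ and $Y\in\OOO_{(r,m)}$. The objective value is $\|H\|_F^2$, and $H=\EE[O_J^*G]$, where $G=AY^*$ has the law of $A^{(r)}$. Put $|G|=(G^*G)^{1/2}$. Negating or permuting columns preserves the law of $G$, so $\EE|G|$ is diagonal with equal diagonal entries. Hence $\EE|G|=\frac{s_r}{r}I_r$.

If $G=\sum_k\sigma_ku_kz_k^*$ is a singular value decomposition, then $\|O_J^*u_k\|=1$, and so
\[
\big|\tr(O_J^*GH^*)\big|\ \le\ \sum_k\sigma_k\|Hz_k\|\ \le\ \big(\tr|G|\big)^{1/2}\big(\tr(H|G|H^*)\big)^{1/2}.
\]
Taking expectations and using Cauchy--Schwarz once more,
\[
\|H\|_F^2=\EE\tr(O_J^*GH^*)\ \le\ s_r^{1/2}\Big(\frac{s_r}{r}\|H\|_F^2\Big)^{1/2}.
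\]
Thus $\|H\|_F^2\le s_r^2/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The lower bounds were proved in Section~\ref{sec:stiefel}. For the upper bounds we apply Lemma~\ref{lem:gap} twice, each time letting $\varepsilon\to0$.

If $A$ consists of the first $d$ rows of $U$, then $s_m^2/m=d^2/m$ and $s_r^2/r=\beta_\KK(d,r,m)^2\,d^2/m$. This gives the second equality.

If $A$ has i.i.d.\ $\NNN(0,1)$ entries, then $s_\ell^2/\ell=d^2\alpha_\KK(d,\ell)^2$ for $\ell\ge d$. Since $\SDP(C)\ge\OPT_m(C)$, the first infimum is at most $\alpha_\KK(d,r)^2/\alpha_\KK(d,m)^2$ for every $m\ge r$. As columns are appended to $A$, the law of large numbers gives $\frac1mAA^*\to I_d$ almost surely. So $\liminf_{m\to\infty}\alpha_\KK(d,m)\ge1$ by Fatou's lemma, and the first equality follows.
\end{proof}

\section{Open problems}\label{sec:open}

Negating a row changes the sign of the determinant, so our argument does not apply as it stands to rounding onto the special orthogonal group. Zhao and Rubin~\cite{ZR} derive an approximation ratio for such a rounding. It would be interesting to have an analogue of Theorem~\ref{thm:gap} for a relaxation that takes the determinant into account.

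Theorem~\ref{thm:gap} says nothing about algorithms that do not use the relaxation~\eqref{eq:sdp}. For $d=1$, Bri\"et, Regev, and Saket~\cite{BRS} proved that improving on $2/\pi$, or on $\pi/4$ in the complex case, by any constant is NP-hard. We do not know whether the same holds for $\alpha_\KK(d)^2$ when $d>1$.

\end{document}
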